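\documentclass[11pt, letterpaper, onecolumn, peerreview]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{{\cal N}}
\newcommand{\Einf}{E_R^{\infty}}
\newcommand{\Cfb}{C_{\mathrm{fb}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{The classical capacity of low-noise quantum channels with
  classical feedback, to leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Feedback does not increase the capacity of a classical memoryless
  channel. For quantum channels, classical feedback can help, because
  it lets the two parties turn noisy transmissions into entanglement
  that is later spent on communication. Whether it helps on channels
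  as basic as the qubit depolarizing and amplitude damping channels
  has remained unknown, even to leading order in the noise.

  Here, the leading-order question is settled for every
  finite-dimensional low-noise channel. For a channel with noise level
  $\eps$ on a $d$-dimensional input, the feedback-assisted classical
  capacity is $\ln d-\bar w\ln(1/\eps)+O(\eps\ln\ln(1/\eps))$, where
  $\bar w$ is a single-letter probability of undetected error. Product
  states without feedback achieve this rate. Thus the capacity lost to
  noise is typically of order $\eps\ln(1/\eps)$, while arbitrary
  feedback, quantum memories and entangled inputs together recover at
  most $3\eps\ln\ln(1/\eps)+O(\eps)$. The converse tracks the
  entanglement between the sender and the environment.

  Exact equality of the two capacities at a fixed positive noise level
  is not proved.
\end{abstract}

\IEEEpeerreviewmaketitle

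\section{Introduction}

A return link that carries ordinary bits is about the cheapest
resource that a quantum communication system can have. It is therefore
natural to ask what such a link is worth. For classical memoryless
channels, Shannon showed that it adds nothing to capacity
\cite{Shannon}. At the other extreme, a return link that carries
qubits is as good as unlimited shared entanglement \cite{Bowen}, and
so it doubles the classical capacity of a noiseless qubit channel.

Classical feedback on a quantum channel lies between these cases. The
return link cannot carry entanglement, but it can be used to purify
entanglement that was sent over the forward channel. Bowen and
Nagarajan showed that feedback is useless for entanglement-breaking
channels \cite{BowenNagarajan}. The constructions of Bennett, Devetak,
Shor and Smolin \cite{BDSS} and of Smith and Smolin \cite{SmithSmolin}
revealed that this is not so in general: there are channels for which
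feedback gives a large gain.

Those channels were designed for the purpose. For the standard noise
models, the literature offers upper bounds. Ding, Quek, Shor and Wilde
\cite{DQSW} bounded the feedback capacity by the maximum output
entropy. This settles the erasure channel, for which Wilde has since
found the exact finite-blocklength performance \cite{WildeErasure}.
Ding {\em et al.}\ \cite{DKQSWW} gave efficiently computable strong
converse bounds, and Wilde \cite{WildeEoF} recently gave converses
that use entanglement of formation as a potential. Without feedback,
the capacity is known for the depolarizing channel \cite{King} and has
recently been determined for amplitude damping \cite{GAD}. With
feedback, both cases are open.

The focus here is on low noise. Leditzky, Leung and Smith \cite{LLS}
found the unassisted quantum and private capacities in this regime to
leading order. It is also a regime in which feedback has a real chance
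to help. On a noiseless qubit channel, there is an exact tie between
sending two bits directly and sending one half of an entangled pair
followed by a superdense-coded qubit. Noise of strength $\eps$ costs
each strategy an amount of order $\eps\ln(1/\eps)$, and so this term
decides the contest. To the best of our knowledge, no earlier converse
determines it, even for the qubit depolarizing channel.

This paper determines it for all channels. The general plan, which is
to add a measure of stored entanglement to the information already
delivered, is that of \cite{DQSW, WildeEoF}. The difference is in the
measure, which is built from the entanglement between the sender and
the {\em environment}. Two results on the relative entropy of
entanglement, due to Brand\~ao, Christandl and Yard \cite{BCY} and to
Li and Winter \cite{LiWinter}, are the main outside tools.

Section~\ref{sec:definitions} gives the model, the results and some
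examples. Section~\ref{sec:feedback} proves a converse that holds for
every channel and removes the feedback from the problem.
Section~\ref{sec:lownoise} evaluates that converse at low noise. One
entropy estimate is deferred to the Appendix.

\section{Definitions and main results}
\label{sec:definitions}

All systems are finite-dimensional and all logarithms are natural. The
von Neumann entropy is $H$, mutual information is $I(\cdot\,;\cdot)$,
and relative entropy is $D$. The norm $\|\cdot\|$ is the operator norm
and $\|\cdot\|_1$ is the trace norm. A unit vector $\psi$ also denotes
its projector.

The channel $\cN$ maps a $d$-dimensional system $S$ to a
$d'$-dimensional system $Y$. Given Kraus operators $K_0,\ldots,K_r$,
the isometry $V=\sum_k K_k\otimes\ket{k}$ maps $S$ to $YW$, where $W$
goes to the environment. The complementary channel is
\begin{equation} \label{eqn:complement}
\cN^c(\rho)=\sum_{j,k}\Tr[K_j^\dagger K_k\,\rho]\,\ket{k}\bra{j}.
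\end{equation}

\begin{definition}
In a {\em feedback code} of length $n$, the sender holds a uniformly
distributed message $X$. The two parties start with no shared
entanglement and may keep quantum memories of any finite size. Before
each channel use, the sender applies an operation that depends on $X$
and on the feedback so far, and that produces the input $S$. Before and
after each use, the receiver may apply any quantum instrument to
everything that it holds and send the outcome to the sender. At the
end, the receiver measures its systems to estimate $X$.

The {\em feedback capacity} $\Cfb(\cN)$ is the supremum of the rates,
in nats per channel use, that are achievable with vanishing
probability of error.
\end{definition}
\vspace{0.1in}

Let $C(\cN)$ be the capacity without feedback and let
$$\chi(\cN)=\max_{\{p_i,\psi_i\}}\Big[H\Big(\sum_i p_i\cN(\psi_i)\Big)
-\sum_i p_iH(\cN(\psi_i))\Big]$$
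be the Holevo information. This rate is achievable with product
states \cite{Holevo, SW}, so $\chi\le C\le\Cfb$.

\begin{definition} \label{def:noisy}
A channel is {\em $\eps$-noisy} if it has a Kraus representation with
$K_0^\dagger K_0\ge(1-\eps)I$, where $0<\eps<1$. Fix such a $K_0$ and
write its polar decomposition as $K_0=U|K_0|$. Use the isometry $U$ to
identify the input space with a subspace of the output space, and let
$P=UU^\dagger$ project onto that subspace. The {\em undetected-error
probability} of a pure input, and its best balanced average, are
\begin{eqnarray}
w(\psi) & = & \Tr[(P-\psi)\,\cN(\psi)], \nonumber \\
\bar w(\cN) & = & \min\Big\{\sum_i p_i\,w(\psi_i):\
\sum_i p_i\psi_i=I/d\Big\}. \label{eqn:wbar}
\end{eqnarray}
\end{definition}
\vspace{0.1in}

The name reflects the fact that an output outside the range of $P$
announces that an error has occurred. Such outputs are not counted in
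$w$.

Every channel whose entanglement fidelity with some isometry $U'$ is
at least $1-\eps/d$ is $\eps$-noisy. To see this, rotate the Kraus
operators so that $\Tr U'^\dagger K_k=0$ for $k\ge1$. Then
$\Tr(I-K_0^\dagger K_0)\le d-|\Tr U'^\dagger K_0|^2/d\le\eps$.

\subsection{Main Results}

\begin{theorem} \label{thm:main}
For all $d$ and $d'$ there are constants $\eps_0>0$ and $K<\infty$
such that every $\eps$-noisy channel with $\eps\le\eps_0$ satisfies
\begin{eqnarray}
\chi(\cN) & \ge & \ln d-\bar w(\cN)\ln\frac1\eps-K\eps,
\label{eqn:achievability} \\
\Cfb(\cN) & \le & \ln d-\bar w(\cN)\ln\frac1\eps
+3\eps\ln\ln\frac1\eps+K\eps. \label{eqn:converse}
\end{eqnarray}
In particular, $0\le\Cfb(\cN)-\chi(\cN)\le3\eps\ln\ln(1/\eps)+2K\eps$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:lownoise}.
\vspace{0.1in}

No symmetry of the channel is assumed, and nothing is assumed about
additivity of $\chi$. The constants do not depend on the sizes of the
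memories or on the amount of feedback. The converse comes from the
following bound, in which feedback no longer appears.

\begin{theorem} \label{thm:general}
Let $\cN$ be any channel. Suppose that $\kappa{\cal E}-\cN^c$ is
completely positive for some $\kappa\ge1$ and some measure-and-prepare
channel ${\cal E}$. Then for every $\eta\in[0,1]$,
\begin{equation} \label{eqn:general}
\Cfb(\cN)\le\ln\kappa+\sup_{\rho_{SFG}}
\Big[H(Y)-H(W|F)-\frac{\eta}{2}I(S;F|G)+2\eta H(W)\Big].
\end{equation}
The supremum is over states with finite-dimensional auxiliary systems
$F$ and $G$. The terms involving $Y$ and $W$ are evaluated after $V$ is
applied to $S$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:feedback}.
\vspace{0.1in}

If $F$ were classical, then $H(Y)-H(W|F)$ would be at most $\chi$.
Entanglement between $S$ and $F$ can make it larger. The term
$I(S;F|G)$ is a penalty for that entanglement.

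\subsection{Examples and simpler strategies}

\subsubsection{Standard channels}
For the depolarizing channel $\rho\mapsto(1-q)\rho+qI/d$, take
$\eps=q$. Every pure input has $w=q(1-1/d)$, so
\begin{equation}
\Cfb=\ln d-\Big(1-\frac1d\Big)q\ln\frac1q
+O\Big(q\ln\ln\frac1q\Big).
\end{equation}
For amplitude damping with parameter $\gamma$, take $\eps=\gamma$. A
pure state with excited population $p$ has $w=\gamma p^2+O(\gamma^2)$.
The constraint in (\ref{eqn:wbar}) makes $p$ average to $1/2$, so
\begin{equation}
\Cfb=\ln2-\frac{\gamma}{4}\ln\frac1\gamma
+O\Big(\gamma\ln\ln\frac1\gamma\Big).
\end{equation}
For a qubit Pauli channel with error probabilities $p_x,p_y,p_z$ that
sum to $\eps$, the coefficient is $\bar w=\eps-\max(p_x,p_y,p_z)$.

\subsubsection{Using feedback to make entanglement}
Consider the qubit depolarizing channel. Let
$h=\frac34q\ln(1/q)+O(q)$ be the entropy of its Pauli error. Hashing
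with messages from the receiver distills $\ln2-h$ nats of entanglement
per use, and a use assisted by one pure entangled pair carries
$2\ln2-h$ nats. Combining the two gives the rate $\ln2-h$. Direct
signaling loses only $\frac12q\ln(1/q)$ to leading order, so it wins
this particular contest. Theorem~\ref{thm:main} says that no strategy
can improve on the coefficient $\frac12$.

\subsubsection{Why the usual measures are not enough}
A potential that credits each entangled pair with one bit must not
overvalue a noisy pair. If half of a maximally entangled pair is sent
through the qubit depolarizing channel, then the receiver's entropy is
$\ln2$, the entanglement of formation is $\ln2-O(q)$ \cite{Wootters},
and half of the mutual information is $\ln2-\frac38q\ln(1/q)+O(q)$.
For small $q$, all three exceed $\chi=\ln2-\frac12q\ln(1/q)+O(q)$. A
smaller measure is needed.

\section{Accounting for feedback: Theorem~\ref{thm:general}}
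\label{sec:feedback}

\subsection{Three known facts}

The relative entropy of entanglement $E_R(A:F)$ is the minimum of
$D(\rho_{AF}\|\sigma_{AF})$ over separable $\sigma$. Its
regularization is $\Einf(\rho)=\lim_N E_R(\rho^{\otimes N})/N$. It
vanishes on separable states and does not increase under local
operations and classical communication \cite{VedralPlenio}. The
following published results are used.
\begin{enumerate}
\item[(F1)] For every state, $\Einf(A:F)\ge-H(A|F)$. This is the
  bound of \cite{PVP} applied to tensor powers.

\item[(F2)] For every state on $AFQ$,
  $\Einf(A:FQ)\le\Einf(A:F)+I(A;Q|F)$ \cite[Lemma~1]{BCY}.

\item[(F3)] For every state $\rho_{SFG}$ there is a separable state
  $\sigma_{SF}$ such that
  $D({\cal M}(\rho_{SF})\|{\cal M}(\sigma_{SF}))\le I(S;F|G)$ for every
  measurement ${\cal M}$ that can be made with local operations and
  one-way classical communication \cite[Theorem~2]{LiWinter}. Only
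  product measurements will be needed.
\end{enumerate}

\subsection{The potential}

Fix a feedback code. Let each party keep the purifications of its own
operations, which does not change the probability of error. The
sender's operations are then isometries, and each outcome of the
receiver's instrument corresponds to a single Kraus operator.

At any stage, let $A$ and $B$ be the quantum systems of the sender and
the receiver, and let $E$ collect all the environment outputs so far.
Let $M$ be the feedback transcript, and put
$$\Gamma=(X,M),\qquad F=E\Gamma.$$
Given $\Gamma$, the state of $ABE$ is pure. Define
\begin{eqnarray}
\Psi & = & H(A|F)+\Einf(A:F), \nonumber \\
\Theta & = & \tfrac12I(A;B|\Gamma)\ =\
\tfrac12\big[H(A|\Gamma)+H(A|F)\big], \nonumber \\
\Phi & = & I(X;BM)+(1-\eta)\Psi+\eta\Theta. \label{eqn:potential}
\end{eqnarray}
Sums of an entropy and a relative entropy of entanglement were studied
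for tripartite pure states in \cite{LPSW}. The quantity $\Theta$ is
the simplest upper bound on squashed entanglement
\cite{ChristandlWinter}. Both $\Psi$ and $\Theta$ are nonnegative, the
first by (F1), and $\Phi$ starts at zero. There are three kinds of
step in the code.

\subsubsection{The sender acts}
An isometry on $A$ controlled by $\Gamma$ changes none of the
entropies in (\ref{eqn:potential}). Since $\Gamma$ is a classical part
of $F$, the operation can be implemented across $A:F$ with classical
communication. Thus $\Einf$, and hence $\Phi$, does not increase.

\subsubsection{The receiver measures and sends feedback}
The term $I(X;BM)$ does not increase, by data processing. The state of
$AF$ is unchanged, except that the new outcome $Q$ is appended to
$\Gamma$. More conditioning cannot increase $\Theta$. In $\Psi$, the
entropy drops by exactly $I(A;Q|F)$, and by (F2) the entanglement
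rises by at most the same amount. So $\Phi$ does not increase.

\subsubsection{The channel is used}
Write the sender's system just before transmission as $AS$. Afterward,
the three parties hold $A$, $BY$ and $EW$. Let $\Delta$ denote the
change in a quantity, and let $\delta=I(S;E|B\Gamma)$, evaluated before
transmission. First,
\begin{equation} \label{eqn:dinfo}
\Delta I(X;BM)=H(Y|BM)-H(Y|B\Gamma)\le H(Y)-H(Y|B\Gamma).
\end{equation}
By conditional purity, the entropy term of $\Psi$ always equals
$H(B|\Gamma)-H(E|\Gamma)$. Its change is therefore
\begin{equation} \label{eqn:dcoh}
H(A|FW)-H(AS|F)=H(Y|B\Gamma)-H(W|F).
\end{equation}

For the entanglement term, use the standard argument of dominating a
channel by an entanglement-breaking one (see \cite{CMH}). Let $\rho$
be the state of $ASF$, and let $\sigma$ be any separable state across
$(AS)^N:F^N$. Then ${\cal E}^{\otimes N}(\sigma)$ is separable across
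$A^N:(FW)^N$, and
$(\cN^c)^{\otimes N}(\sigma)\le\kappa^N{\cal E}^{\otimes N}(\sigma)$.
Operator monotonicity of the logarithm and data processing give
$$D\big(\cN^c(\rho)^{\otimes N}\,\big\|\,{\cal E}^{\otimes N}(\sigma)\big)
\le D(\rho^{\otimes N}\|\sigma)+N\ln\kappa.$$
Hence $\Einf(A:FW)\le\Einf(AS:F)+\ln\kappa$, and
\begin{equation} \label{eqn:dpsi}
\Delta\Psi\le H(Y|B\Gamma)-H(W|F)+\ln\kappa.
\end{equation}

It remains to treat $\Theta$. Conditional purity gives
$-H(S|A\Gamma)=H(S|BE\Gamma)=H(S|B\Gamma)-\delta$. Together with
(\ref{eqn:dcoh}), this shows that
$$2\Delta\Theta=H(S|B\Gamma)-\delta+H(Y|B\Gamma)-H(W|F).$$
Now $H(S|B\Gamma)=H(YW|B\Gamma)\le H(Y|B\Gamma)+H(W)$, and
$|H(W|F)|\le H(W)$. So
\begin{equation} \label{eqn:dtheta}
\Delta\Theta\le H(Y|B\Gamma)+H(W)-\delta/2.
\end{equation}

\subsection{Finishing the proof}

Add (\ref{eqn:dinfo}), $1-\eta$ times (\ref{eqn:dpsi}), and $\eta$
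times (\ref{eqn:dtheta}). The terms $H(Y|B\Gamma)$ cancel. Using
$H(W|F)\le H(W)$ once more,
$$\Delta\Phi\le\ln\kappa+H(Y)-H(W|F)-\frac\eta2\delta+2\eta H(W).$$
If $G$ consists of $B$ and a second copy of $\Gamma$, then
$\delta=I(S;F|G)$. Thus each channel use raises $\Phi$ by at most the
right side of (\ref{eqn:general}), and no other step raises it. At the
end, $I(X;BM)\le\Phi$. Data processing and Fano's inequality complete
the proof. \hfill $\Box$

\section{Low noise: Theorem~\ref{thm:main}}
\label{sec:lownoise}

Throughout this section and the Appendix, $\cN$ is $\eps$-noisy, $\eps$
is sufficiently small, and the constants in $O(\cdot)$ depend only on
$d$ and $d'$. Put
$$L=\ln\frac1\eps,\qquad T=\frac{1}{\eps L^3},$$
so that $1\le T\le1/\eps$. The remaining Kraus operators can be chosen
with $1\le r\le dd'$. They satisfy
$\sum_{k\ge1}K_k^\dagger K_k\le\eps I$, and so
\begin{equation} \label{eqn:norms}
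\|K_k\|\le\sqrt\eps\quad(k\ge1),\qquad\|K_0-U\|\le\eps,\qquad
\|\cN(\rho)-U\rho U^\dagger\|_1\le3\eps.
\end{equation}
Define the total and detected error probabilities by
$$v(\psi)=\Tr[(I-\psi)\cN(\psi)],\qquad
\ell(\rho)=\Tr[(I-P)\cN(\rho)].$$
Then $w=v-\ell$. All three lie in $[0,\eps]$, and $\ell$ is linear.

\subsection{The complementary channel is almost entanglement-breaking}

\begin{lemma} \label{lem:eb}
The hypothesis of Theorem~\ref{thm:general} holds with
$\kappa=1+4r^2\eps$.
\end{lemma}
{\em Proof:} For $k\ge1$, write
$K_0^\dagger K_k=\sqrt\eps\,(J_{k,0}+iJ_{k,1})$, where the $J_{k,s}$
are Hermitian with norm at most $1$. Let
$\phi_{k,s,\pm}=\ket0\pm2r\sqrt\eps\,i^s\ket k$. Each of these vectors
has squared norm $\kappa$. The operators $(I\pm J_{k,s})/(4r)$ form a
measurement, so
$$\kappa{\cal E}(\rho)=\sum_{k=1}^r\sum_{s=0}^1\sum_{\pm}
\frac{\Tr[(I\pm J_{k,s})\rho]}{4r}\,
\ket{\phi_{k,s,\pm}}\bra{\phi_{k,s,\pm}}$$
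defines a measure-and-prepare channel ${\cal E}$.

For $k\ge1$, the coefficient of $\ket k\bra0$ in this sum is
$\Tr[K_0^\dagger K_k\rho]$, exactly as in (\ref{eqn:complement}). The
coefficient of $\ket0\bra0$ is $\Tr\rho$. For $j,k\ge1$, the
coefficient of $\ket k\bra j$ is $4r\eps\Tr\rho$ if $j=k$ and is zero
otherwise. Hence $\kappa{\cal E}-\cN^c$ has the form
$\rho\mapsto\sum_{j,k}\Tr[R_{jk}\rho]\ket k\bra j$, with the block
matrix
$$R=(I-K_0^\dagger K_0)\ \oplus\
\big(4r\eps I-[K_j^\dagger K_k]_{j,k\ge1}\big).$$
The Gram matrix $[K_j^\dagger K_k]_{j,k\ge1}$ has norm at most $r\eps$,
so $R\ge0$. Factoring $R_{jk}=A_j^\dagger A_k$ puts the map in the
form (\ref{eqn:complement}), which is completely positive.
\hfill $\Box$

\subsection{What the environment can predict}

The next task is to bound $H(W|F)$ from below. The system $F$ is
arbitrarily large, and an ordinary continuity estimate is too coarse
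for a quantity of size $\eps L$. The way around this is to express the
entropy as an error of prediction. The holder of $F$ tries to imitate
the effect of each error operator $K_k$ with an operator $Z_k$ of its
own.

\begin{lemma} \label{lem:predictor}
For every state $\rho_{SF}$ there are operators $Z_1,\ldots,Z_r$ on $F$
such that
\begin{equation} \label{eqn:Zbounds}
\|Z_k\|\le\sqrt{\eps T},\qquad
\sum_{k\ge1}\Tr[\rho_FZ_k^\dagger Z_k]=O(\eps),
\end{equation}
and
\begin{equation} \label{eqn:predictor}
H(W|F)\ge(\ln T)\Tr[\rho_{SF}\Lambda]-O(\eps),
\end{equation}
where
$\Lambda=\sum_{k\ge1}(K_k\otimes I-U\otimes Z_k)^\dagger
(K_k\otimes I-U\otimes Z_k)$.
\end{lemma}
{\em Proof:} See Appendix~\ref{app:predictor}.
\vspace{0.1in}

On a product state, no choice of the $Z_k$ can move the input out of
its own direction, so the prediction error is essentially at least
$v$. The norm bound in (\ref{eqn:Zbounds}) lets this conclusion pass to
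states that are only nearly separable.

\begin{lemma} \label{lem:separable}
Let $\rho_{SFG}$ be a state and let $\delta=I(S;F|G)$. There is an
ensemble $\{p_i,\psi_i\}$ of pure inputs whose average $\sigma_S$
satisfies $\|\sigma_S-\rho_S\|_1\le\sqrt{2\delta}$, and for which
\begin{equation} \label{eqn:separable}
H(W|F)\ge L\sum_ip_iv(\psi_i)-\frac{\delta}{4L}-3\eps\ln L-O(\eps).
\end{equation}
\end{lemma}
{\em Proof:} Let $\sigma_{SF}=\sum_ip_i\psi_i\otimes\varphi_i$ be the
separable state given by (F3), with all $\psi_i$ and $\varphi_i$ pure.
Pinsker's inequality, applied to the best measurement on $S$ alone,
gives the bound on the marginals.

Take $\Lambda$ from Lemma~\ref{lem:predictor}. On the vector
$\psi_i\otimes\varphi_i$, the output projector $I-\psi_i$ annihilates
the term $U\otimes Z_k$. Therefore
\begin{equation} \label{eqn:onseparable}
\Tr[\sigma_{SF}\Lambda]\ge\sum_ip_i\sum_{k\ge1}
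\|(I-\psi_i)K_k\ket{\psi_i}\|^2\ge\sum_ip_iv(\psi_i)-\eps^2,
\end{equation}
where the missing $k=0$ term was bounded using (\ref{eqn:norms}).

Next compare the two expectations of $\Lambda$. If two probability
distributions satisfy $D(\mu\|\nu)\le\delta$, then
$\sum(\sqrt\mu-\sqrt\nu)^2\le\delta$. Writing
$\mu-\nu=2\sqrt\mu(\sqrt\mu-\sqrt\nu)-(\sqrt\mu-\sqrt\nu)^2$ and using
the Cauchy--Schwarz inequality gives
$|\mathbb{E}_\mu f-\mathbb{E}_\nu f|\le
2\sqrt{\delta\,\mathbb{E}_\mu f^2}+\delta\max|f|$. If $O$ is a tensor
product of Hermitian operators on $S$ and $F$, then it can be measured
locally, and (F3) yields
\begin{equation} \label{eqn:hellinger}
|\Tr[(\rho_{SF}-\sigma_{SF})O]|\le
2\sqrt{\delta\Tr[\rho_{SF}O^2]}+\delta\|O\|.
\end{equation}
Expand $\Lambda$ into $O(1)$ such products:
\begin{itemize}
\item The term $\sum_{k\ge1}K_k^\dagger K_k\otimes I$ has norm at most
  $\eps$.

\item Each cross term $K_k^\dagger U\otimes Z_k+U^\dagger K_k\otimes
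  Z_k^\dagger$ is a sum of two Hermitian products, each of norm
  $O(\eps\sqrt T)$. This follows by splitting both factors into their
  real and imaginary parts.

\item The term $I\otimes\sum_kZ_k^\dagger Z_k$ is positive. By
  (\ref{eqn:Zbounds}), it has norm $O(\eps T)$ and mean $O(\eps)$ under
  $\rho$. Its second moment under $\rho$ is thus $O(\eps^2T)$.
\end{itemize}
In every case the right side of (\ref{eqn:hellinger}) is
$O(\eps\sqrt{T\delta}+\eps T\delta)$. With the chosen value of $T$,
$$(\ln T)\,|\Tr[(\rho_{SF}-\sigma_{SF})\Lambda]|
\le O\Big(\sqrt{\frac{\eps\delta}{L}}+\frac{\delta}{L^2}\Big)
\le\frac{\delta}{4L}+O(\eps).$$
The last step uses the arithmetic--geometric mean inequality and the
fact that $L$ is large. Combine this with (\ref{eqn:predictor}) and
(\ref{eqn:onseparable}). Since $\ln T=L-3\ln L$ and $v\le\eps$, the
result is (\ref{eqn:separable}). \hfill $\Box$

\subsection{Output entropies}

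\begin{lemma} \label{lem:output}
For every input state $\rho$ and every pure input $\psi$,
\begin{eqnarray}
H(\cN^c(\rho)) & \le & \eps L+O(\eps), \label{eqn:HW} \\
H(\cN(\psi)) & \le & v(\psi)L+O(\eps), \label{eqn:Hpure} \\
H(\cN(\rho)) & \le & \ln d+\ell(\rho)L-\tfrac12\|\rho-I/d\|_1^2+O(\eps),
\label{eqn:Hupper} \\
H(\cN(I/d)) & \ge & \ln d+\ell(I/d)L-O(\eps). \label{eqn:Hlower}
\end{eqnarray}
\end{lemma}
{\em Proof:} For a state $\omega$ and an operator $\tau>0$,
\begin{equation} \label{eqn:cross}
H(\omega)=-\Tr[\omega\ln\tau]+\ln\Tr\tau-D(\omega\|\tau/\Tr\tau).
\end{equation}
Taking $\tau=\Pi+\eps(I-\Pi)$ with $\Pi=\ket0\bra0$ gives
(\ref{eqn:HW}). Taking $\Pi=\psi$ instead gives (\ref{eqn:Hpure}).

For the other two bounds, take $\tau=P/d+\eps(I-P)$. Then
$\Tr\tau=1+O(\eps)$ and
$-\Tr[\cN(\rho)\ln\tau]=\ln d+\ell(\rho)L+O(\eps)$. Pinsker's
inequality and (\ref{eqn:norms}) give (\ref{eqn:Hupper}). Finally,
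write $\omega=\cN(I/d)=P/d+\Xi$, where $\|\Xi\|_1\le3\eps$. Bounding
the relative entropy by the Petz--R\'enyi divergence of order two,
$$D(\omega\|\tau/\Tr\tau)\le\ln\Tr\tau+
\ln\big(1+2\Tr[P\Xi]+\Tr[\Xi^2\tau^{-1}]\big)=O(\eps),$$
because $\|\tau^{-1}\|=O(1/\eps)$. This proves (\ref{eqn:Hlower}).
\hfill $\Box$

\subsection{Finishing the proof}

\subsubsection{Achievability}
Use an ensemble that attains (\ref{eqn:wbar}). By linearity of $\ell$,
it has $\sum_ip_iv(\psi_i)=\bar w+\ell(I/d)$. Subtracting the average
of (\ref{eqn:Hpure}) from (\ref{eqn:Hlower}) gives
(\ref{eqn:achievability}).

\subsubsection{Converse}
Apply Theorem~\ref{thm:general} with $\eta=1/L$. Lemma~\ref{lem:eb}
and (\ref{eqn:HW}) show that $\ln\kappa+2\eta H(W)=O(\eps)$. It remains
to bound $H(Y)-H(W|F)-\delta/(2L)$ for an arbitrary $\rho_{SFG}$, where
$\delta=I(S;F|G)$.

Let $u=\|\rho_S-I/d\|_1$ and take the ensemble from
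Lemma~\ref{lem:separable}. Its average $\sigma_S$ need not be $I/d$,
but this is cheap to repair. Put
$\theta=d\|\sigma_S-I/d\|\le d(u+\sqrt{2\delta})$. Then
$(1+\theta)I/d-\sigma_S$ is positive with trace $\theta$. Adding its
eigenvectors to the ensemble and renormalizing gives an ensemble that
is allowed in (\ref{eqn:wbar}). Since $0\le w\le\eps$,
$$\bar w\le\sum_ip_iw(\psi_i)+\theta\eps.$$
Also $|\ell(\sigma_S)-\ell(\rho_S)|\le\eps\sqrt{2\delta}$. Consequently,
$$\sum_ip_iv(\psi_i)\ge\bar w+\ell(\rho_S)-O\big(\eps(u+\sqrt\delta)\big).$$
Insert this into (\ref{eqn:separable}) and subtract the result from
(\ref{eqn:Hupper}). The terms $\ell(\rho_S)L$ cancel, leaving
\begin{eqnarray*}
H(Y)-H(W|F)-\frac{\delta}{2L}
& \le & \ln d-\bar wL+3\eps\ln L+O(\eps) \\
& & {}+\Big[O\big(\eps L(u+\sqrt\delta)\big)-\frac{u^2}{2}
-\frac{\delta}{4L}\Big].
\end{eqnarray*}
Maximizing over $u$ and $\sqrt\delta$ shows that the bracket is at
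most $O(\eps^2L^3)$, which is $O(\eps)$. This is (\ref{eqn:converse}).
\hfill $\Box$

\subsection{Extensions}

The converse also covers noisy or delayed classical feedback that is
sent by the receiver, since the receiver can simulate the noise and
the delay itself.

Suppose next that the parties start with a pure entangled state,
independent of the message, whose entropy of entanglement is $ne$.
Then $\Psi$ and $\Theta$ both start at $ne$, and nothing else in the
proof changes. The achievable rate is therefore at most
$\chi(\cN)+e+3\eps\ln\ln(1/\eps)+O(\eps)$. Even in combination with
feedback, one nat of prior entanglement buys at most one nat of
communication, up to the same error term.

\section{Conclusions}

For every low-noise quantum channel, the classical capacity with
unlimited classical feedback agrees with the single-letter Holevo
information through the term of order $\eps\ln(1/\eps)$. The
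coefficient of that term is the smallest average probability of an
undetected error among ensembles that average to the maximally mixed
state. The argument works because the two parts of $\Psi$ cancel the
effect of feedback, while a weakly noisy channel can create almost no
entanglement between the sender and the environment.

Two questions remain open. The factor $\ln\ln(1/\eps)$ comes from the
small weight $\eta$ on the penalty in Theorem~\ref{thm:general}, and it
may be removable. More importantly, the results here do not show that
$\Cfb=C$ at a fixed positive noise level. For the qubit depolarizing
and amplitude damping channels, they confine any gain from feedback to
a lower-order term, but they do not rule it out.

\appendices

\section{The prediction bound: Lemma~\ref{lem:predictor}}
\label{app:predictor}

Restrict $F$ to the support of $\rho_F$. The operators constructed
below are extended by zero outside this support. The state of $WF$ is
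$$\omega=\sum_{j,k}\ket k\bra j\otimes\omega_{kj},\qquad
\omega_{kj}=\Tr_S[(K_j^\dagger K_k\otimes I)\rho_{SF}].$$
For vectors $f,g$ in $F$, the Cauchy--Schwarz inequality gives
$$|\bra f\omega_{kj}\ket g|\le\|K_j\|\|K_k\|
\sqrt{\bra f\rho_F\ket f\bra g\rho_F\ket g}.$$
Equivalently,
\begin{equation} \label{eqn:blocks}
\|\rho_F^{-1/2}\omega_{kj}\rho_F^{-1/2}\|\le\|K_j\|\|K_k\|.
\end{equation}

Write the spectral decompositions as
$\rho_F=\sum_a\alpha_a\ket a\bra a$ and
$\omega=\sum_b\beta_b\ket b\bra b$, keeping only positive eigenvalues.
Following Nussbaum and Szko{\l}a \cite{NussbaumSzkola}, give the triple
$(k,a,b)$ the probability $\beta_b|\langle k,a|b\rangle|^2$, and let
$\xi=\alpha_a/\beta_b$. Then
$$H(W|F)=\mathbb{E}\ln\xi,\qquad
\Pr(k\ge1)=\sum_{k\ge1}\Tr\omega_{kk}\le\eps.$$
By (\ref{eqn:blocks}),
$$\mathbb{E}\,\xi^{-1}
=\sum_{j,k}\Tr[\rho_F^{-1}\omega_{kj}\omega_{kj}^\dagger]
\le\Big(\sum_k\|K_k\|^2\Big)^2\le(1+r\eps)^2.$$

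When $k=0$, use $\ln\xi\ge1-\xi^{-1}$. When $k\ge1$, use
$$\ln\xi\ge(\ln T)\frac{\xi}{T+\xi}-1-\xi^{-1}.$$
This is immediate for $\xi\ge T$. For $1\le\xi\le T$, put $y=\xi/T$ and
note that $y\ln T=y\ln\xi+y\ln(1/y)\le\ln\xi+1$. For $\xi<1$, it
follows from $(\ln T)/T\le1$ and $\ln\xi\ge-\xi^{-1}$. Taking
expectations,
\begin{equation} \label{eqn:m}
H(W|F)\ge m\ln T-O(\eps),\qquad
m=\mathbb{E}\Big[1_{\{k\ge1\}}\frac{\xi}{T+\xi}\Big]\le\eps.
\end{equation}

For $k\ge1$, define an operator $x_k$ from $WF$ to $F$ that vanishes
on the kernel of $\omega$ and has matrix elements
$$\bra ax_k\ket b=\langle k,a|b\rangle\,
\frac{T\beta_b}{T\beta_b+\alpha_a}.$$
Let $y_k=\bra k\otimes I-x_k$. Then
$\bra ay_k\ket b=\langle k,a|b\rangle\,\xi/(T+\xi)$, and so
\begin{equation} \label{eqn:y}
\sum_{k\ge1}\Tr[y_k\omega y_k^\dagger]
=\mathbb{E}\Big[1_{\{k\ge1\}}\Big(\frac{\xi}{T+\xi}\Big)^2\Big]\le m.
\end{equation}

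The norm of $x_k$ is bounded by a standard Fourier argument (see
\cite[Ch.~5]{Bhatia}). Let
$g_k=\rho_F^{-1/2}(\bra k\otimes I)\,\omega^{1/2}$. Then
$g_kg_k^\dagger=\rho_F^{-1/2}\omega_{kk}\rho_F^{-1/2}$, so
$\|g_k\|\le\sqrt\eps$ by (\ref{eqn:blocks}). Moreover,
$$\bra ax_k\ket b=\frac{\sqrt T\,\bra ag_k\ket b}
{2\cosh\big(\frac12\ln\frac{\alpha_a}{T\beta_b}\big)}.$$
Since $1/\cosh(s/2)=\int_{-\infty}^\infty e^{ist}\,dt/\cosh(\pi t)$,
$$x_k=\frac{\sqrt T}{2}\int_{-\infty}^\infty
\rho_F^{it}\,g_k\,(T\omega)^{-it}\,\frac{dt}{\cosh(\pi t)},$$
with the powers of $\omega$ taken on its support. The weight
$1/\cosh(\pi t)$ integrates to one. Thus $\|x_k\|\le\frac12\sqrt{\eps T}$.

Set $Z_k=x_k(\ket0\otimes I)$, which satisfies the first bound in
(\ref{eqn:Zbounds}). For an operator $O$ with domain $SF$, write
$\|O\|_\rho^2=\Tr[\rho_{SF}O^\dagger O]$. Then
$\Tr[y_k\omega y_k^\dagger]=\|y_kV\|_\rho^2$, where
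$$y_kV=K_k\otimes I-\sum_{j\ge0}K_j\otimes x_k(\ket j\otimes I).$$
By (\ref{eqn:norms}), this differs from $K_k\otimes I-U\otimes Z_k$ by
at most $(\eps+r\sqrt\eps)\|x_k\|=O(\eps\sqrt T)$ in operator norm. The
triangle inequality and (\ref{eqn:y}) now give
$$\sqrt{\Tr[\rho_{SF}\Lambda]}\le\sqrt m+O(\eps\sqrt T).$$
Because $m\le\eps$ and $\eps T=L^{-3}$, it follows that
\begin{equation} \label{eqn:Lambda}
\Tr[\rho_{SF}\Lambda]\le m+O(\eps L^{-3/2}).
\end{equation}
Multiplying by $\ln T\le L$ and using (\ref{eqn:m}) proves
(\ref{eqn:predictor}). Finally,
$$\sum_{k\ge1}\|U\otimes Z_k\|_\rho^2\le2\Tr[\rho_{SF}\Lambda]
+2\sum_{k\ge1}\|K_k\otimes I\|_\rho^2=O(\eps)$$
by (\ref{eqn:Lambda}). This is the second bound in
(\ref{eqn:Zbounds}). \hfill $\Box$

\end{document}
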